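\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf Doubling and Preferred Directions\\
in Duality Symmetric Actions}

\vspace{1cm}
{\bf Abstract}
\end{center}
We find all massless spectra of local Lorentz covariant quadratic actions
with finitely many tensor fields in even dimension $D\geq4$. In a given
charge sector the only restriction is that the number of particles minus
the number of ghosts be the same for both chiralities. Hence no choice of
auxiliary fields avoids extra massless modes such as those of the
Khoudeir--Pantoja action. Without assuming Lorentz invariance, we prove
that a local quadratic action for a {\it single} duality symmetric
Maxwell field, or for any other chiral boson, must degenerate along a
curve in momentum space running from zero to infinity.

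\bigskip
A local, translation invariant free action for finitely many bosonic
fields in Minkowski space of dimension $D=2n+2\geq4$ can be written
as\footnote{We put $p=(\omega,\vec k)$ and $p^2=\vec k^2-\omega^2$.
Momenta are real, and the vertex $p=0$ is not counted as a point of the
light cone.}
\begin{equation}\label{action}
I=\int d^Dx\ \phi^\dagger K(-i\partial)\,\phi ,
\end{equation}
where $\phi$ takes values in a finite--dimensional complex space $V$ (real
fields are complexified), and $K(p)$ is a Hermitian matrix polynomial of
any degree. The action is {\it covariant} if $V$ carries a tensor
representation $\rho$ and
\begin{equation}\label{cov}
\rho(L)^\dagger K(Lp)\,\rho(L)=K(p),\qquad L\in SO_0(1,D-1).
\end{equation}
Suppose duality acts on the fields by constant matrices, which commute
with $\rho$ in the covariant case. The group may be $SO(2)$ or only its
subgroup ${\mathbb Z}_4$. Its eigenspaces do not mix in (\ref{action}), so
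we may take $V$ to be one of them, for instance the one containing
$A^1_\mu+iA^2_\mu$. At positive frequency a single Maxwell field has one
helicity in this sector, the other lying in the conjugate sector. We call
such a field chiral, as one does a form with self--dual field strength in
$D=6,10,\dots$

Pasti, Sorokin and Tonin \cite{com} showed that the Lagrange multiplier
in the duality symmetric action of \cite{kp} propagates. That a lone
chiral form has no ordinary covariant action was argued earlier by Marcus
and Schwarz \cite{ms} and is widely accepted. The known covariant
constructions with finitely many fields either keep a decoupled ghost
\cite{sen,bch} or use a scalar whose gradient must not vanish
\cite{pst,mk} (see \cite{em} for a comparison). We shall obtain a
necessary and sufficient condition on the spectrum of a covariant action,
and then show what must happen when covariance is given up.

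Every polynomial vector $r(p)$ with $K(p)r(p)\equiv0$ generates a gauge
symmetry $\delta\phi=r(-i\partial)\lambda(x)$. We divide by all of these,
so that no hidden gauge symmetry is overlooked. Let $N(p)$ be the space of
their values at $p$, and let $g$ be the generic dimension of $\ker K(p)$.
Then
\begin{equation}\label{ineq}
\dim N(p)\leq g\leq\dim\ker K(p).
\end{equation}
Moreover,
\begin{equation}\label{gauge}
\dim N(p)=g\quad\hbox{on a dense open subset of the light cone.}
\end{equation}
Indeed, the rational functions whose denominators are not divisible by the
irreducible polynomial $p^2$ form a principal ideal domain. Over this ring
$K=A\Delta B$, where $A$ and $B$ are invertible and $\Delta$ is diagonal
with $g$ zero entries. The corresponding columns of $B^{-1}$, cleared of
denominators, are gauge generators with a $g\times g$ minor not divisible
by $p^2$. Such a minor cannot vanish on an open piece of the real cone.

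\medskip
Consider first a covariant action. Since $N(Lp)=\rho(L)N(p)$, Eq.
(\ref{gauge}) holds on the whole cone. Put
\begin{equation}
p(z)=(\omega_0+z,0,\dots,0,\omega_0),\qquad \omega_0>0,\qquad
K(z)=K(p(z)).
\end{equation}
These momenta are fixed by the transverse rotations $SO(2n)$, which we may
take to act unitarily on $V$. A massless mode is a solution of the form
$e^{ip(0)\cdot x}$ times a polynomial in $t$. We allow polynomials in
order to include dipole ghosts and their higher analogues. Such a mode is
\begin{equation}\label{mode}
\phi=e^{ip(0)\cdot x}\,\mathop{\rm Res}_{z=0}\,e^{-izt}\xi(z),
\qquad K(z)\xi(z)\ \hbox{regular at}\ z=0,
\end{equation}
where $\xi$ is meromorphic and only its pole part matters. Let ${\cal H}$
be the space of massless modes modulo gauge transformations with
parameters of the same form.

The conserved Klein--Gordon (symplectic) product of two modes $\phi,\psi$,
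with pole parts $\xi,\eta$, is
\begin{equation}\label{kg}
\langle\phi,\psi\rangle
=-i\int dt\ \phi^\dagger K(-i\partial)\big[\theta(t)\psi\big]
=\mathop{\rm Res}_{z=0}\ \xi(\bar z)^\dagger K(z)\,\eta(z).
\end{equation}
The second equality holds because $K[\theta\psi]$ is supported at $t=0$
and has Fourier transform $iK(z)\eta(z)$. For $K=-p^2$ this is the familiar
$i(\phi^\dagger\dot\psi-\dot\phi^\dagger\psi)$. Modes of negative norm are
ghosts.

For an irreducible representation $\tau$ of $SO(2n)$, let $n_+(\tau)$ and
$n_-(\tau)$ be its multiplicities in maximal positive and maximal negative
invariant subspaces of ${\cal H}$. Let $\sigma_\tau(z)$ be the
multiplicity of $\tau$ in the positive eigenspaces of $K(z)$ minus that in
the negative ones. We claim that (\ref{kg}) is nondegenerate on ${\cal H}$
and that, for small $z>0$,
\begin{equation}\label{jump}
n_+(\tau)-n_-(\tau)=\tfrac12\big[\sigma_\tau(z)-\sigma_\tau(-z)\big].
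\end{equation}

To see this, choose gauge generators $r_1,\dots,r_g$ that are independent
at $p(0)$, and let $W$ be the orthogonal complement of $N(p(0))$. For
small $z$ the vectors $r_j(p(z))$ and a basis of $W$ form an analytic
frame of $V$, in which $K(z)=0\oplus K_W(z)$. The gauge modes are exactly
the components of $\xi$ along the $r_j$, so we may replace $K$ by $K_W$.
The determinant of $K_W(z)$ is not identically zero, since the Lorentz
orbits of the $p(z)$ fill an open set, on which the generic rank is
attained.

By Schur's lemma $K_W=\bigoplus_\tau 1_\tau\otimes K_\tau(z)$. By
Rellich's theorem \cite{kato}, a Hermitian matrix analytic in one real
variable has an analytic orthonormal basis of eigenvectors. Rescaling
these, we bring $K_\tau(z)$ to diagonal form with entries $\epsilon z^m$,
$\epsilon=\pm1$, $m\geq0$. Each entry contributes the modes
$z^{-1},\dots,z^{-m}$, with products
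\begin{equation}
\langle z^{-a},z^{-b}\rangle=\epsilon\,\delta_{a+b,\,m+1}.
\end{equation}
This matrix is nondegenerate. Its signature is $\epsilon$ for odd $m$ and
zero for even $m$, which is half the jump of ${\rm sign}(\epsilon z^m)$ at
$z=0$. This proves (\ref{jump}).

Let $\tilde\tau$ be the mirror image of $\tau$ under $x^1\to-x^1$. The
reflection takes the highest weight $(s_1,\dots,s_n)$ to
$(s_1,\dots,-s_n)$, so in $D=4$ it reverses the helicity. We call $\tau$
chiral if $s_n\neq0$. Although parity has not been assumed, one has
\begin{equation}\label{mirror}
\sigma_\tau(z)=\sigma_{\tilde\tau}(z)\qquad\hbox{whenever }p(z)^2\neq0.
\end{equation}
For tensor fields both sides of (\ref{cov}) are polynomial in the entries
of $L$. A polynomial vanishing on $SO_0(1,D-1)$ vanishes on its
complexification, the connected group $SO(D,{\mathbb C})$. Hence
(\ref{cov}) holds for all real Lorentz transformations with $\det L=1$,
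including those that reverse time.

Now let $e=(\omega_0,0,\dots,0,\omega_0+z)$, which is orthogonal to $p(z)$
and is not null. Let $\Gamma$ be the product of the reflections along $e$
and along the $x^1$ axis. It fixes $p(z)$ and has unit determinant, so
$\rho(\Gamma)$ preserves the Hermitian form $K(z)$. It also conjugates
$SO(2n)$ by the reflection of $x^1$, and therefore maps the part of $V$ of
type $\tau$ onto the part of type $\tilde\tau$. Sylvester's law of inertia
gives (\ref{mirror}). Combining this with (\ref{jump}), we get
\begin{equation}\label{rule}
n_+(\tau)-n_-(\tau)=n_+(\tilde\tau)-n_-(\tilde\tau).
\end{equation}
[As an illustration, let $K$ be the fourth symmetric power of the Weyl
operator, acting on a self--dual Weyl tensor in $D=4$. On helicity
$h=-2,\dots,2$ it equals $z^{2+h}(2\omega_0+z)^{2-h}$. The number of
modes, $2+h$, is not mirror symmetric, but $n_+-n_-$ equals one for
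$h=\pm1$ and zero otherwise.]

There are no further restrictions. To show this we need two kinds of
actions. Let ${\cal F}_\tau$ be the irreducible Lorentz representation of
highest weight $(|s_1|,s_1,\dots,s_n)$, with generators $S_{\mu\nu}$. For
$F\in{\cal F}_\tau$ put
\begin{equation}\label{Q}
Q(p)F=\big(p^2F,\ p_{[\lambda}S_{\mu]\nu}\,p^\nu F\big),
\qquad M_\tau(p)=\ker Q(p).
\end{equation}
Off the cone $M_\tau(p)=0$. On the cone $M_\tau(p)$ is the subspace
annihilated by the null rotations that fix $p$. This is the subspace of
highest boost weight, and it carries the representation $\tau$. Thus
$QF=0$ is the usual equation for the field strength of a massless
particle of type $\tau$ \cite{w,sz}. For a chiral form it says that $F$ is
self--dual and closed.

Consider the covariant action
\begin{equation}\label{pair}
I=\int d^Dx\ \big(\Lambda^\dagger Q(-i\partial)F+{\rm c.c.}\big).
\end{equation}
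Here ${\cal H}={\cal H}_F\oplus{\cal H}_\Lambda$, and (\ref{kg}) vanishes
on each summand. The equation $\Box F=0$ excludes powers of $t$, so
${\cal H}_F=M_\tau(p(0))$. Since (\ref{kg}) is nondegenerate,
${\cal H}_\Lambda$ is a second copy of $\tau$, paired with the first.
Therefore (\ref{pair}) has $n_+(\tau)=n_-(\tau)=1$ and no other massless
modes.

The second kind is known. For each irreducible tensor representation of
$O(2n)$, Siegel and Zwiebach \cite{sz} constructed a covariant action with
finitely many fields which, after gauge fixing and elimination of
auxiliary fields, reduces to the light--cone action
$\int\varphi^\dagger\Box\varphi$ for a field in that representation. In
$D=4$ one may use the Fronsdal actions \cite{fr}. According to its overall
sign, such an action gives particles or ghosts in $\tau\oplus\tilde\tau$,
or in $\tau$ alone if $\tau$ is not chiral.

Given multiplicities obeying (\ref{rule}), take
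$\min(n_+(\tau),n_-(\tau))$ copies of (\ref{pair}) for each $\tau$. The
remaining particles and the remaining ghosts are separately mirror
symmetric, and are supplied by actions of the second kind. We have proved

\medskip\noindent
{\bf Theorem 1.} {\it Nonnegative integers $n_\pm(\tau)$, almost all zero,
are the multiplicities of massless particles and ghosts of a covariant
action (\ref{action}) if and only if they satisfy (\ref{rule}). In
particular, a chiral particle is always accompanied, in the same duality
sector, by a ghost of the same chirality or by a particle of the opposite
chirality.}

\medskip
The second alternative occurs for two Maxwell fields rotated into each
other, and the first for Sen's action \cite{sen}. The action of \cite{kp}
also belongs to the first. Both of its terms are contracted with
$\Phi^\alpha=F^\alpha+{\cal L}^{\alpha\beta}{*F^\beta}$, so a shift of the
multiplier removes the auxiliary vector and leaves
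$\int\Lambda^\alpha\cdot\Phi^\alpha$. The argument given for (\ref{pair})
then shows that the extra field found in \cite{com} has nonzero symplectic
product with the photon. Hence no gauge symmetry can remove it, a point
for which \cite{com} appealed to the absence of suitable constraints.

Theorem 1 also restricts nonlinear models. Let a Poincar\'e invariant
Lagrangian of finitely many tensor fields and their derivatives be smooth
near a constant solution that is Lorentz and duality invariant. Its
quadratic part satisfies (\ref{cov}), so the fluctuations are never those
of a single chiral field. This applies at zero field to every polynomial
Lagrangian without linear terms. For example, the polynomial action of
\cite{mk} propagates both chiralities when it is linearized about zero.

\medskip
One may try to avoid this by expanding about a background that is not
Lorentz invariant, as in \cite{pst,mk}. So we now drop (\ref{cov}), and do
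not assume even rotational invariance. We must then say what it means for
(\ref{action}) to describe given fields.

Fix a finite list of representations $\tau_a$ with signs
$\epsilon_a=\pm1$, and put
\begin{equation}
M_\pm(p)=\bigoplus_{\epsilon_a=\pm1}M_{\tau_a}(p),\qquad
M=M_+\oplus M_- .
\end{equation}
Let the field strengths be local in the fields, $F=f(-i\partial)\phi$,
with a polynomial matrix $f(p):V\to\bigoplus_a{\cal F}_{\tau_a}$. The
energy density of a plane wave $\xi e^{ip\cdot x}$, $\xi\in\ker K(p)$, is
\begin{equation}\label{energy}
{\cal E}(\xi)=\omega\,\xi^\dagger\,\partial_\omega K(p)\,\xi .
\end{equation}
Differentiating $Kr=0$ shows that it depends only on $\xi$ modulo $N(p)$.
We call a momentum $p\neq0$ {\it regular} if the plane waves at $p$ are
the correct ones:
\begin{itemize}
\item for $p^2\neq0$, all of them are pure gauge, $\ker K(p)=N(p)$;
\item for $p^2=0$, the map $f(p)$ induces an isomorphism
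$\ker K(p)/N(p)\to M(p)$, under which ${\cal E}$ is positive definite on
$M_+$ and negative definite on $M_-$.
\end{itemize}
We say that the action {\it describes} the given fields if the regular
momenta are dense in the light cone (both halves). Let $U$ be the set of
regular momenta. Its complement $\Sigma$ consists of the origin and the
{\it exceptional} momenta.

Assume that the action describes the given fields, and let $m$ be the rank
of $M$ on the cone. We first check that $U$ is open. At a regular point
off the cone both inequalities (\ref{ineq}) are equalities, and by
semicontinuity they remain so nearby. On the cone, (\ref{gauge}) gives
$\dim\ker K=g+m$ on a dense subset, hence $\dim\ker K\geq g+m$
everywhere. At a regular null momentum $p_*$ this forces $\dim N=g$ and
$\dim\ker K=g+m$.

Near $p_*$ the spaces $N(p)$ therefore form a smooth bundle. Let $Y(p)$ be
the orthogonal complement of $N(p)$ in the span of the eigenvectors of
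$K(p)$ whose eigenvalues tend to zero at $p_*$. It is a smooth
$K$--invariant bundle of rank $m$, and $K$ vanishes on it along the cone.
Thus
\begin{equation}\label{h}
K|_Y=-p^2\,h(p),\qquad
{\cal E}(\xi)=2\omega^2\,\xi^\dagger h\,\xi\quad\hbox{on the cone},
\end{equation}
with $h$ smooth and Hermitian. By regularity $h(p_*)$ is invertible, so
nearby momenta off the cone are regular. At nearby null momenta $f$
annihilates $N$ and maps $Y$ into $M$, by continuity from a dense set. The
remaining conditions are open, so $U$ is open.

Let $Y_\pm$ be the sums of the positive and of the negative eigenspaces of
$h$, and let $C$ be the regular part of the cone. Over $C$ we identify $M$
with $Y$ by means of $f$. The orthogonal projection of $M_\pm$ to $Y_\pm$
is injective, because $h$ has opposite signs on $M_\pm$ and on $Y_\mp$.
Counting dimensions, we obtain isomorphisms of bundles over $C$,
\begin{equation}\label{iso}
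Y_\pm\simeq M_\pm .
\end{equation}

These bundles are topologically nontrivial. Since
$M_\tau(\lambda p)=M_\tau(p)$ for real $\lambda\neq0$, the bundle $M_\tau$
comes from the celestial sphere $S^{2n}$, where it is associated with the
frame bundle through $\tau$. Its Chern character is the character
$\chi_\tau$ evaluated on the formal roots $x_j$ of the tangent bundle. The
sum $\chi_\tau+\chi_{\tilde\tau}$ is a series in the Pontryagin classes,
which vanish for a sphere. For $s_n>0$ the Weyl character formula
\cite{fh} gives
\begin{equation}
\chi_\tau-\chi_{\tilde\tau}=\prod_{j=1}^n\big(e^{x_j}-e^{-x_j}\big)\
\chi^{Sp(2n)}_{(s_1-1,\dots,s_n-1)} .
\end{equation}
The Euler class $x_1\cdots x_n$ integrates to $2$. Hence, with a suitable
orientation,
\begin{equation}\label{c}
c(\tau)\equiv\int_{S^{2n}}{\rm ch}_n(M_\tau)=2^n d_\tau=-c(\tilde\tau),
\end{equation}
where $d_\tau\geq1$ is the dimension of the above representation of
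$Sp(2n)$. For non--chiral $\tau$ one has $c(\tau)=0$. In $D=4$, $c$ is
twice the helicity, as is well known \cite{pq}.

Since the gauge generators form a finitely generated module, $\Sigma$ is a
closed semialgebraic set. Such a set has finitely many connected
components, and any point of an unbounded component is joined to infinity
by a piecewise algebraic curve within it \cite{bcr}. Suppose that the
component $\Sigma_0$ containing the origin is bounded. Then there is a
smooth function $\beta(p)$ of compact support which equals one near
$\Sigma_0$ and zero near the rest of $\Sigma$. The form $d\beta$ has
compact support in $U$.

The cone divides $U$ into a spacelike and a timelike part, which are
manifolds with common boundary $C$. In the interior of each, the
eigenvectors of $K$ with negative eigenvalues span a smooth bundle. By
(\ref{h}) this bundle extends smoothly to the boundary. Its boundary value
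is $E\oplus Y_+$ from the spacelike side and $E\oplus Y_-$ from the
timelike side, where $E$ is the negative eigenbundle of $K$ on $C$. Chern
forms are closed, so Stokes' theorem on each side gives
\begin{equation}
\int_C d\beta\wedge{\rm ch}_n(E\oplus Y_\pm)=0 .
\end{equation}
We orient $C$ as the boundary of the spacelike side, subtract the two
equations and use (\ref{iso}):
\begin{equation}\label{stokes}
\int_C d\beta\wedge\big[{\rm ch}_n(M_+)-{\rm ch}_n(M_-)\big]=0 .
\end{equation}
A change of connection does not affect this integral, because $d\beta$ is
closed and has compact support. So we may take the Chern forms from the
celestial sphere and integrate over the whole cone. Along each null ray
$\beta$ goes from one to zero. The future half of the cone therefore
contributes $\sum_a\epsilon_ac(\tau_a)$, up to an overall sign.

The past half contributes the {\it same} amount. Indeed, in even dimension
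the map $p\to-p$ preserves the orientation, the spacelike region and the
bundles $M_\pm$. Thus (\ref{stokes}) reads $2\sum_a\epsilon_ac(\tau_a)=0$,
and we have proved

\medskip\noindent
{\bf Theorem 2.} {\it Let an action (\ref{action}), covariant or not,
describe massless fields with $\sum_a\epsilon_ac(\tau_a)\neq0$. Then there
is a piecewise algebraic curve of exceptional momenta running from $p=0$
to infinity. By (\ref{c}) this applies to a single chiral field of any
spin and symmetry type, in particular to a duality symmetric photon or
graviton and to a chiral form.}

\medskip
The curve is a Dirac string in momentum space, and its tangent at the
origin is a preferred direction. One cannot replace the curve by a set of
higher dimension in this statement. For the Schwarz--Sen action \cite{ss},
in terms of $\vec A^1+i\vec A^2$, one has
\begin{equation}\label{ssa}
K=\omega\,{\cal C}-{\cal C}^2,\qquad {\cal C}=i\vec k\times{},
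\end{equation}
and $f$ gives the self--dual form with magnetic part ${\cal C}\vec A$. The
eigenvalues of $K$ are $0$, on the gauge direction $\vec k$, and
$\pm\omega|\vec k|-\vec k^2$. On the cone
${\cal E}=\omega^2|\xi|^2$ for the transverse solution $\xi$. So all
momenta with $\vec k\neq0$ are regular, while at $\vec k=0$ one has $K=0$
and $N=0$. Thus $\Sigma$ is exactly one straight line.

Eq. (\ref{ssa}) is also the quadratic part of the action of \cite{pst}
about the background $a=x^0$, and the line is the direction of
$\partial_\mu a$. Theorem 2 shows that such a degeneracy is present in any
nonlinear model, about any background at which the linearized action has
constant coefficients and describes one chiral field.

It might seem that the difficulty comes from requiring duality to act by
constant matrices. To exclude this, let $V$ contain all the fields, and
let the action describe ordinary Maxwell theory, $\tau_a=\pm1$ with both
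energies positive. Suppose it has a local symmetry
$\delta\phi=i\varepsilon T(-i\partial)\phi$, so that $T$ is polynomial and
$KT=T^\dagger K$. We assume only that on regular plane waves $T$ acts as
duality, multiplying the self--dual and anti--self--dual field strengths
by $+1$ and $-1$. No off--shell closure is required.

Choose $\lambda\in(-1,1)$ which is not an eigenvalue of $T(0)$, and put
\begin{equation}
K'=K(T-\lambda)=(T-\lambda)^\dagger K .
\end{equation}
This Hermitian polynomial has the same gauge generators as $K$. It also
has the same kernel wherever $T-\lambda$ is invertible, which is the case
near the origin and on a dense open subset of the cone. The energies of
the two field strengths are multiplied by $1-\lambda>0$ and
$-1-\lambda<0$. So $K'$ describes fields with
$\sum_a\epsilon_ac(\tau_a)=4$, and near the origin every momentum regular
for $K$ is regular for $K'$. By Theorem 2, the exceptional momenta of $K$
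accumulate at $p=0$.

If $K$ and $f$ are covariant, this is impossible. The set $U$ is then open
and Lorentz invariant, and it meets both halves of the cone. Hence it
contains all $p\neq0$ with $|p^2|$ small enough. We conclude that {\it
duality is not a local linear symmetry of any covariant action
(\ref{action}) that describes a single Maxwell field through a covariant
field strength}. The nonlocality of the Deser--Teitelboim transformation
\cite{dt} thus survives the addition of any finite set of auxiliary
fields.

Several of the tools used above are borrowed. Eq. (\ref{jump}) is a form
of the sign characteristic of Hermitian matrix polynomials \cite{glr}, and
is closely related to Vogan's signature characters \cite{vo}. The
extension of (\ref{cov}) to $\det L=1$ is the device of the CPT theorem
\cite{jo}. The Chern number argument follows the idea of Nielsen and
Ninomiya \cite{nn}. Here, however, there is no lattice: the obstruction
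arises because bosonic energies are positive on both halves of the cone.
Anomalies give related obstructions to covariant or duality invariant
{\it regulators} \cite{aw,km}. Our statements concern the classical action
in flat space. To our knowledge the classification in Theorem 1, Theorem 2
and the last corollary have not been obtained before.

The extra modes required by Theorem 1 may well decouple from the physical
ones, as they do in \cite{sen}. Formulations with infinitely many fields
\cite{inf}, nonlocal actions, and chiral fields realized on the boundary
of a higher--dimensional theory \cite{km} lie outside our assumptions.

\end{document}
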